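\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[lemma]{Example}
\newtheorem{rmk}[lemma]{Remark}

\newcommand{\h}{\operatorname{H}}
\newcommand{\Deg}{\operatorname{Deg}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\sat}{\mathrm{sat}}
\renewcommand{\k}{\Bbbk}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\n}{\mathfrak{n}}
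\newcommand{\lb}{\llbracket}
\newcommand{\rb}{\rrbracket}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}
\newcommand{\lgw}{\longrightarrow}
\newcommand{\wdh}{\widehat}

\begin{document}

\title[Optimal local zero estimates]{Optimal local zero estimates in rings of algebraic power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the order of an algebraic power series modulo a fixed algebraic ideal not containing it is at most a constant times its height. The constant does not depend on the degree of the series, and the ideal and the ground field are arbitrary. For finite modules we determine the growth of the best constant in Rond's local zero estimate: it is either bounded or exactly linear in the degree, and we characterize each case. The proof rests on a sharp Liouville inequality for the values of an algebraic power series at commuting matrices, obtained by means of the Frobenius morphism. We also show that the optimal estimate does not characterize algebraicity, and we sharpen the gap theorem for remainders of division by a standard basis.
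\end{abstract}

\subjclass[2020]{Primary: 13J05, Secondary: 11G50, 11J82, 13A35, 13P10}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines the optimal form of the local zero estimate satisfied by a finite module over the ring of formal power series when this module is defined by algebraic equations.

Let $\k$ be a field, let $x=(x_1,\dots,x_n)$, and let $\k\lag x\rag\subset\k\lb x\rb$ be the ring of power series that are algebraic over $\k(x)$. If $P(x,T)\in\k[x,T]$ is the minimal polynomial of $f\in\k\lag x\rag$, the \emph{height} and the \emph{degree} of $f$ are
$$\h(f):=\deg_xP,\qquad \Deg(f):=\deg_TP.$$
For a vector $f=(f_1,\dots,f_s)\in\k\lag x\rag^s$ one sets $\h(f):=\max_j\h(f_j)$ and $\Deg(f):=[\k(x,f_1,\dots,f_s):\k(x)]$. We will also use the \emph{joint height}
$$\h^*(f):=\h(y_1f_1+\cdots+y_sf_s),$$
where $y_1,\dots,y_s$ are new variables. A submodule $N$ of $\k\lb x\rb^s$ is called \emph{algebraic} if it is generated by elements of $\k\lag x\rag^s$. For $M=\k\lb x\rb^s/N$ and $f\in\k\lb x\rb^s$ we put
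$$\ord_M(f):=\sup\{c\in\N\ :\ f\in N+(x)^c\k\lb x\rb^s\}.$$

G. Rond proved in \cite[Theorem 1.1]{Ro} that for every algebraic $N$ there is a function $C$ such that
\begin{equation}\label{rond}
\ord_M(f)\leq C(\Deg(f))\cdot(\h(f)+1)\qquad\forall f\in\k\lag x\rag^s\setminus N.
\end{equation}
(We write $\h(f)+1$ because a constant vector may have positive order when $s\geq2$.) His function $C$ is polynomial in characteristic zero, and his bounds are not polynomial in positive characteristic. In \cite[Remark 1.6]{Ro} he leaves open whether this estimate is sharp and, for ideals, whether $C$ has to depend on $\Deg(f)$ at all. Our main result is the following.

\begin{theorem}\label{main}
Let $\k$ be any field, let $N$ be an algebraic submodule of $\k\lb x\rb^s$ and let $M=\k\lb x\rb^s/N$. There is a constant $C>0$, depending only on $N$, with the following properties.
\begin{itemize}
\item[i)] If $s=1$, then
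\begin{equation}\label{ideal}
\ord_M(f)\leq C\cdot\h(f)\qquad\forall f\in\k\lag x\rag\setminus N.
\end{equation}
\item[ii)] For any $s$,
\begin{equation}\label{module}
\ord_M(f)\leq C\cdot\h^*(f)\leq C\cdot\Deg(f)\,(s\h(f)+1)\qquad\forall f\in\k\lag x\rag^s\setminus N.
\end{equation}
\end{itemize}
\end{theorem}

For $s\geq2$ the factor $\Deg(f)$ cannot be removed in general. In fact we can describe the best function in \eqref{rond} for every $N$. Assume that $M\neq0$ and set
$$C_M(D):=\sup\left\{\frac{\ord_M(f)}{\h(f)+1}\ :\ f\in\k\lag x\rag^s\setminus N,\ \Deg(f)\leq D\right\}.$$
Let $N^{\sat}$ be the set of $g\in\k\lb x\rb^s$ such that $(x)^cg\subset N$ for some $c$.

\begin{theorem}\label{main2}
Let $N$ be a proper algebraic submodule of $\k\lb x\rb^s$.
\begin{itemize}
\item[i)] If $N^{\sat}=I_1\times\cdots\times I_s$ for some ideals $I_j$ of $\k\lb x\rb$, then $C_M$ is bounded.
\item[ii)] Otherwise there are constants $c,c'>0$ such that $cD\leq C_M(D)\leq c'D$ for all large $D$.
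\end{itemize}
\end{theorem}

\begin{rmk}
Even the optimal estimates do not characterize algebraicity. In Section \ref{contex} we give a non-algebraic submodule satisfying \eqref{module} and a non-algebraic ideal satisfying \eqref{ideal}.
\end{rmk}

Estimates of this kind go back to S. Izumi \cite{Iz1,Iz2,Iz3}, who treated polynomials modulo a prime ideal in characteristic zero. For the order of $Q(x,f)$ in $\k\lb x\rb$ itself, where $Q$ is a polynomial, a bound that is bilinear in degrees and heights comes from resultants (see M. Hickel and M. Matusinski \cite{HM}). For general $N$ we know of no improvement of \eqref{rond} in the literature.

As observed in \cite[Remark 1.6]{Ro}, a series $f$ with minimal polynomial $P$ divides $P(x,0)$, so \eqref{ideal} follows from the case of polynomials whenever $P(x,0)\notin N$. The difficulty is that the conjugates of $f$ may force $P(x,0)$ into $N$. Example \ref{factor} shows that \eqref{ideal} cannot be deduced merely from the fact that $f$ divides a polynomial of degree at most $\h(f)$.

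The proof of \eqref{rond} in \cite{Ro} uses effective Weierstrass divisions, each of which costs a power of $\Deg(f)$ or more. We use no division. Instead we restrict $f$ to finitely many non-reduced curves, which amounts to evaluating it at commuting matrices. Let $K$ be a field and let $X_1,\dots,X_n$ be commuting $e\times e$ matrices with entries in $K[t]$. They make $K\lb t\rb^e$ a $K[x]$-module, whose $(x)$-adic completion we denote by $\Lambda$. It is a $K\lb t,x\rb$-module, free of finite rank over $K\lb t\rb$. If the matrices $X_i(0)$ are nilpotent, then $\Lambda=K\lb t\rb^e$ and a power series $f$ acts on it by the matrix $f(X_1,\dots,X_n)$.

\begin{theorem}\label{liouville}
Assume that the entries of the $X_i$ have degree at most $\delta$. Then for every $f\in K\lag x\rag$ the torsion submodule of the $K\lb t\rb$-module $\Lambda/f\Lambda$ has length at most $e\,\delta\,\h(f)$. In particular,
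$$0\neq f\Lambda\subset t^c\Lambda\quad\Longrightarrow\quad c\leq e\,\delta\,\h(f).$$
\end{theorem}

The bound on the length is attained for all $e$, $\delta$ and $h=\h(f)$: take $f=x_1^h$ and $X_i=t^\delta\,\mathrm{Id}$. The proof has two ingredients.
\begin{itemize}
\item[i)] In positive characteristic, a sum of $r$ copies of $K\lb x\rb/(f)$ is, for suitable large $r$, a direct summand of a module presented by a matrix of polynomials of degree $\leq1$ with about $\h(f)\,r$ rows (Proposition \ref{linear}).
\item[ii)] Substituting the $X_i$ in this matrix and taking a minor gives the inequality. Since the bound is uniform, characteristic zero follows by reduction modulo a prime.
\end{itemize}
The relation between linear presentations and Ulrich sheaves is due to Eisenbud, Schreyer and Weyman \cite{ESW}. The idea of approximating Ulrich sheaves by Frobenius push-forwards is due to Ma \cite{Ma} and to Iyengar, Ma and Walker \cite[Section 2]{IMW}. We borrow their construction, which uses vector bundles from \cite{ES}. The new point is to apply it to the thickened fibres $f^q=0$ of the normalized graph of $f$. These are successive extensions of a single sheaf of degree $\h(f)$, and this is why $\Deg(f)$ disappears.

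Sections \ref{Not} and \ref{heights} contain the notations and the facts on heights that we need. Linear presentations are constructed in Section \ref{pres}. Theorems \ref{liouville}, \ref{main} and \ref{main2} are proven in Sections \ref{proof_liouville}, \ref{proof_main} and \ref{proof_main2}. Section \ref{contex} contains the counterexample to the converse, and Section \ref{gaps} gives an application to gaps in remainders of division.

\section{Notations}\label{Not}

The letters $\k$ and $K$ denote fields of arbitrary characteristic, and $n\geq1$. The ring $\k\lag x\rag$ is a Noetherian local ring with completion $\k\lb x\rb$. The minimal polynomial of $f\in\k\lag x\rag$ is a generator of the ideal $\{Q\in\k[x,T]:Q(x,f)=0\}$; it is irreducible. The order of a power series is denoted by $\ord$. The canonical basis of $\k\lb x\rb^s$ is $\mathbf e_1,\dots,\mathbf e_s$, and $y\cdot f$ stands for $\sum_jy_jf_j$.

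For a finite $K\lb t\rb$-module $E$ we write $\tau(E)$ for the length of its torsion submodule. This number is additive on direct sums. If $E$ is the cokernel of a matrix of rank $\varrho$, then by the Smith normal form $\tau(E)$ is the least order of a $\varrho\times\varrho$ minor.

We use the absolute values of $\k(x)$ given by $2^{\deg}$ and by $2^{-v_\pi}$, where $v_\pi$ is the valuation of an irreducible polynomial $\pi$. Each is extended to an algebraic closure of $\k(x)$, and then to polynomials in further variables by taking the maximum over the coefficients. These extensions are multiplicative by Gauss's Lemma.

A coherent sheaf $\cF$ on $\PP^n$ is \emph{$m$-regular} if $H^i(\cF(m-i))=0$ for all $i\geq1$. In that case $\cF(m)$ is generated by its global sections \cite[Lecture 14]{Mu}.

\section{Height and degree of algebraic power series}\label{heights}

The results of this section are standard (compare \cite[Section 3]{Ro}). We include the proofs.

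\begin{lemma}\label{basic}
Let $f,g\in\k\lag x\rag$ and $w\in\k[x]$.
\begin{itemize}
\item[i)] If $Q\in\k[x,T]$ is non-zero and $Q(x,f)=0$, then $\h(f)\leq\deg_xQ$ and $\Deg(f)\leq\deg_TQ$. In particular the height does not increase when we extend the ground field or add variables.
\item[ii)] If $f\neq0$, then $\ord(f)\leq\h(f)$.
\item[iii)] $\h(f+w)\leq\h(f)+\Deg(f)\deg(w)$.
\item[iv)] $\h(fg)\leq\Deg(f)\h(g)+\Deg(g)\h(f)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $P$ and $P'$ be the minimal polynomials of $f$ and $g$. Part i) holds because $P$ divides $Q$. If $f\neq0$, then $P(x,0)$ is non-zero and divisible by $f$, which gives ii). For iii), apply i) to $P(x,T-w)$. For iv) we may assume $fg\neq0$ and apply i) to the non-zero polynomial $\Res_U\big(P(x,U),U^{\Deg(g)}P'(x,T/U)\big)$.
\end{proof}

\begin{lemma}\label{joint}
For every $f\in\k\lag x\rag^s$ we have
$$\h^*(f)\leq\Deg(f)\Big(1+\sum_{j=1}^s\frac{\h(f_j)}{\Deg(f_j)}\Big)\leq\Deg(f)\,(s\h(f)+1).$$
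\end{lemma}

\begin{proof}
Set $D=\Deg(f)$. Let $\iota_1,\dots,\iota_D$ be the $\k(x)$-embeddings of $\k(x,f)$ in an algebraic closure, repeated according to the inseparable degree. The polynomial
$$\chi:=\prod_{i=1}^D\big(T-y\cdot\iota_i(f)\big)\in\k(x)[y,T]$$
vanishes at $T=y\cdot f$. Let $P_j$ be the minimal polynomial of $f_j$, let $a_j\in\k[x]$ be its leading coefficient and let $D_j=D/\Deg(f_j)$. Then $P_j^{D_j}=a_j^{D_j}\prod_i(T-\iota_i(f_j))$. With $a=\prod_ja_j^{D_j}$, each absolute value of Section \ref{Not} satisfies
$$|a\chi|=|a|\prod_i\max\{1,|\iota_i(f_1)|,\dots,|\iota_i(f_s)|\}\leq\prod_j|P_j|^{D_j}.$$
Hence $a\chi\in\k[x,y,T]$, and its degree in $x$ is at most $\sum_jD_j\h(f_j)$. Its degree in $y$ is at most $D$. We conclude by Lemma \ref{basic} i).
\end{proof}

The next lemma combines the description of algebraic power series given by Artin and Mazur \cite{AM} with Eisenstein's theorem.

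\begin{lemma}\label{AM}
Let $g_1,\dots,g_l\in\k\lag x\rag$ and let $B$ be the normalization of $\k[x,g_1,\dots,g_l]$. Then $B$ is a finitely generated $\k$-subalgebra of $\k\lb x\rb$, and the inclusion identifies $\k\lb x\rb$ with the completion of $B$ at $\n:=B\cap(x)$. Moreover, the coefficients of the $g_i$ lie in a finitely generated subring of $\k$.
\end{lemma}

\begin{proof}
Normalization of an affine domain is finite, and $B\subset\k\lb x\rb$ because $\k\lb x\rb$ is normal. The ring $B_\n$ is normal of dimension $n$, with residue field $\k$. The completion of a normal local ring essentially of finite type over a field is normal \cite[7.8.3]{EGA}, so $\wdh{B_\n}$ is a domain of dimension $n$. The map $\wdh{B_\n}\to\k\lb x\rb$ is surjective since $x_i\in\n$. By comparing dimensions it is bijective.

Write $B=\k[x,u]/J$, where $u=(u_1,\dots,u_m)$ and $u_j$ is sent to a series $u_j(x)\in\n$. By the above, $J\k\lb x,u\rb$ is generated by the $u_j-u_j(x)$. Thus $J$ contains polynomials $G_1,\dots,G_m$ such that $\Delta:=\det(\partial G_i/\partial u_j)(0)\neq0$. Solving $G(x,u(x))=0$ degree by degree shows that the coefficients of the $u_j(x)$ lie in the ring generated by $1/\Delta$ and the coefficients of the $G_i$. Each $g_i$ is a polynomial in $x$ and $u(x)$, and the last assertion follows.
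\end{proof}

\section{Linear presentations in positive characteristic}\label{pres}

\begin{prop}\label{linear}
Let $K$ be algebraically closed of characteristic $p>0$ and let $n\geq2$. Let $f\in K\lag x\rag$ be non-zero with $f(0)=0$, and let $\varepsilon>0$. Then there are integers $r\geq1$, $a$, $b$ with
$$a\leq(\h(f)+\varepsilon)\,r$$
and an $a\times b$ matrix $A$ of polynomials of degree $\leq1$ such that $(K\lb x\rb/(f))^r$ is a direct summand of the cokernel of $A:K\lb x\rb^b\to K\lb x\rb^a$.
\end{prop}

\begin{proof}
Set $h=\h(f)$ and $m=n-1$. By Lemma \ref{basic} ii) we have $h\geq1$.

\medskip
(1) \emph{The thickened fibres.} Let $P(x,T)$ be the minimal polynomial of $f$. Homogenizing $P$ with respect to $x$ defines an integral hypersurface $\Gamma\subset\PP^n\times\Aff^1$, where $T$ is the coordinate on $\Aff^1$. Its generic fibre over $\Aff^1$ is an integral hypersurface of degree $h$. Its fibre over $T=0$ is a hypersurface $Z\subset\PP^n$, because $P(x,0)\neq0$, and $Z$ contains the origin $0\in\Aff^n$.

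Let $\cB$ be the direct image on $\PP^n\times\Aff^1$ of the structure sheaf of the normalization of $\Gamma$. This coherent sheaf has no $K[T]$-torsion, so it is flat over $\Aff^1$. For $j\geq1$ let $\cG_j$ be the direct image of $\cB/T^j\cB$ on $\PP^n$. It is coherent and its support is contained in $Z$. Multiplication by $T^j$ gives exact sequences
\begin{equation}\label{filt}
0\lgw\cG_1\lgw\cG_{j+1}\lgw\cG_j\lgw0.
\end{equation}
By flatness, $\cG_1$ has the same Hilbert polynomial as the generic fibre of $\cB$, which has generic rank one on an integral hypersurface of degree $h$. Hence
\begin{equation}\label{hilb}
\chi(\cG_1(\nu))=h\,\frac{\nu^m}{m!}+O(\nu^{m-1}).
\end{equation}

On $\Aff^n$ the sheaf $\cG_j$ corresponds to the finite $K[x]$-algebra $B/f^jB$, where $B$ is the normalization of $K[x,f]$. The $(x)$-adic completion of this algebra is the product of its completions at the maximal ideals containing $x_1,\dots,x_n$. By Lemma \ref{AM} one of the factors is $K\lb x\rb/(f^j)$. Therefore
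\begin{equation}\label{summand}
K\lb x\rb/(f^j)\ \text{ is a direct summand of the completed stalk of $\cG_j$ at $0$.}
\end{equation}

\medskip
(2) \emph{A twist.} Choose a point $o\in\PP^n(K)\setminus Z$ and let $\rho:\PP^n\setminus\{o\}\to\PP^m$ be the projection from $o$. It is finite on every closed subscheme supported in $Z$. The coherent sheaf $\cF:=\rho_*\cG_1$ has the same Hilbert polynomial as $\cG_1$, so it has rank $h$ by \eqref{hilb}. Fix a finite resolution of $\cF$ by direct sums of line bundles $\cO(-\beta)$, and let $\beta_0$ be the largest $\beta$ that occurs.

Let $\sigma:(\PP^1)^m\to\PP^m$ be the quotient by the symmetric group. It is finite and flat of degree $m!$, and $\sigma^*\cO(1)=\cO(1,\dots,1)$. For a power $q$ of $p$ set
$$\cE:=\sigma_*\cO(q+\beta_0,\,2q+\beta_0,\,\dots,\,mq+\beta_0).$$
This is a vector bundle of rank $m!$. For $i\geq0$ and $\beta\leq\beta_0$, the cohomology of $\cE(-\beta-iq)$ is that of $\cO(c_1,\dots,c_m)$, where $c_l=(l-i)q+\beta_0-\beta$. Since $c_l\geq0$ for $l\geq i$, the K\"unneth formula gives
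$$H^j(\cE(-\beta-iq))=0\quad\text{for }j\geq\max\{i,1\},\qquad\chi(\cE(-\beta))=m!\,q^m+O(q^{m-1}).$$
Here and below the implied constants depend on $f$ but not on $q$. Tensoring the resolution of $\cF$ with $\cE(-iq)$ we deduce
$$H^j(\cF\otimes\cE(-iq))=0\quad\text{for }j\geq\max\{i,1\},$$
$$\dim H^0(\cF\otimes\cE)=\chi(\cF\otimes\cE)=h\,m!\,q^m+O(q^{m-1}).$$

Let $\cV:=\cG_q\otimes\rho^*\cE$. Since its support avoids $o$, we regard it as a coherent sheaf on $\PP^n$. By \eqref{filt} it is a successive extension of $q$ copies of $\cG_1\otimes\rho^*\cE$. By the projection formula, the twists of the latter sheaf have the same cohomology as those of $\cF\otimes\cE$. Thus
\begin{equation}\label{cohV}
H^i(\cV(-iq))=0\quad\forall i\geq1,\qquad a:=\dim H^0(\cV)=h\,m!\,q^n+O(q^{n-1}).
\end{equation}

\medskip
(3) \emph{The Frobenius push-forward.} Let $F:\PP^n\to\PP^n$ be the absolute Frobenius morphism given by $q$-th powers. It is finite because $K$ is perfect, and $F^*\cO(1)=\cO(q)$. Set $\cU:=F_*\cV$. Then $\cU(-i)=F_*(\cV(-iq))$. By \eqref{cohV}, $\cU$ is $0$-regular and $\dim H^0(\cU)=a$. So there is an exact sequence
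$$0\lgw\cK\lgw\cO^a\lgw\cU\lgw0$$
in which $H^0(\cO^a)\to H^0(\cU)$ is bijective. It follows that $H^1(\cK)=0$. For $i\geq2$ we have $H^{i-1}(\cU(1-i))=0$ and $H^i(\cO(1-i))=0$, hence $H^i(\cK(1-i))=0$. So $\cK$ is $1$-regular, and we obtain a presentation
$$\cO(-1)^b\lgw\cO^a\lgw\cU\lgw0.$$
On $\Aff^n$ the first map is a matrix $A$ of polynomials of degree $\leq1$. Its cokernel over $K\lb x\rb$ is the completed stalk of $\cU$ at $0$.

For a $K\lb x\rb$-module $E$, let $F_*E$ denote $E$ with $g\in K\lb x\rb$ acting as $g^q$. Completion commutes with $F_*$, since $(x_1^q,\dots,x_n^q)$ is $(x)$-primary. The bundle $\rho^*\cE$ is free of rank $m!$ near $0$. Hence, by \eqref{summand}, the completed stalk of $\cU$ has as a direct summand $m!$ copies of
$$F_*\big(K\lb x\rb/(f^q)\big)=F_*K\lb x\rb\big/f\cdot F_*K\lb x\rb\simeq\big(K\lb x\rb/(f)\big)^{q^n}.$$
The last isomorphism holds because $F_*K\lb x\rb$ is free of rank $q^n$. Set $r=m!\,q^n$. By \eqref{cohV} we have $a/r\to h$ as $q\to\infty$, so any large $q$ will do.
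\end{proof}

\section{Proof of Theorem \ref{liouville}}\label{proof_liouville}

The commutative ring $K\lb t\rb[X_1,\dots,X_n]$ is finite over $K\lb t\rb$, so it is a product of complete local rings. At most one factor contains all the $X_i$ in its maximal ideal. Accordingly we have a decomposition of $K\lb t\rb[x]$-modules
\begin{equation}\label{dec}
K\lb t\rb^e=\Lambda\oplus\Lambda',
\end{equation}
where $(x)^\mu\Lambda\subset t\Lambda$ for some $\mu$ and $(x)\Lambda'=\Lambda'$. The first summand is the $(x)$-adic completion of $K\lb t\rb^e$, as in the introduction. Set $\tau=\tau(\Lambda/f\Lambda)$.

\medskip
(1) \emph{Reduction to positive characteristic.} For $c\geq0$ let
$$\ell_c:=\dim_K\Lambda/(t^c,f)\Lambda.$$
If $\Lambda/f\Lambda\simeq K\lb t\rb^{\varrho}\oplus\bigoplus_iK\lb t\rb/(t^{c_i})$, then $\ell_c=c\varrho+\sum_i\min\{c,c_i\}$. So for $c\geq1$ the number of indices $i$ with $c_i=c$ is $2\ell_c-\ell_{c-1}-\ell_{c+1}$, and
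\begin{equation}\label{tau}
\tau=\sum_{c\geq1}c\,(2\ell_c-\ell_{c-1}-\ell_{c+1}),
\end{equation}
a finite sum of non-negative terms.

The space $\Lambda/t^c\Lambda$ has dimension at most $ec$, so it is killed by $(x)^{ec}$. By \eqref{dec}, $\ell_c$ is therefore the dimension of the quotient of $(K[t]/(t^c))^e$ by the images of the matrices $X^\alpha$ with $|\alpha|=ec$ and of $f_{<ec}(X)$, where $f_{<ec}$ is the truncation of $f$ in degrees $<ec$. In other words, $\ell_c$ is the corank of a finite matrix $L_c$ whose entries are universal polynomials, with integer coefficients, in the coefficients of $f$ and of the $X_i$. In particular $\tau$ is invariant under extension of $K$.

Suppose that $K$ has characteristic zero. Let $P$ be the minimal polynomial of $f$ and let $c_0$ be an upper bound for the $c_i$. By Lemma \ref{AM} there is a finitely generated subring $R\subset K$ containing the coefficients of $f$, of $P$ and of the $X_i$. We enlarge $R$ by inverting a non-zero coefficient of $P$ and, for each $c\leq c_0+1$, a non-zero minor of $L_c$ of maximal size. Now reduce modulo a maximal ideal of $R$; the residue field is finite.

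The reduced matrices commute and have entries of degree $\leq\delta$. The reduction of $f$ is a root of the non-zero reduction of $P$, so it is algebraic of height at most $\h(f)$. The numbers $\ell_0,\dots,\ell_{c_0+1}$ are unchanged, so by \eqref{tau} the value of $\tau$ does not decrease.

It is thus enough to treat the case of positive characteristic, and we may take $K$ algebraically closed.

\medskip
(2) \emph{The inequality.} If $f$ is zero or a unit, then $\tau=0$. So assume that $f\neq0$ and $f(0)=0$. By adding a variable that acts as zero we may also assume that $n\geq2$. Let $\varepsilon>0$, and let $r$, $a$, $b$ and $A=A_0+\sum_ix_iA_i$ be given by Proposition \ref{linear}. Let $G$ be the cokernel of $A$ over $K[x]$.

The $K\lb t\rb$-module $G\otimes_{K[x]}K\lb t\rb^e$ is the cokernel of
$$A_0\otimes\mathrm{Id}+\sum_{i=1}^nA_i\otimes X_i.$$
This matrix has $ae$ rows, and its entries are polynomials in $t$ of degree $\leq\delta$. Every non-zero minor has degree, hence order, at most $ae\delta$. Therefore
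$$\tau\big(G\otimes_{K[x]}K\lb t\rb^e\big)\leq ae\delta.$$
By \eqref{dec} this module has the direct summand
$$G\otimes_{K[x]}\Lambda=\big(G\otimes_{K[x]}K\lb x\rb\big)\otimes_{K\lb x\rb}\Lambda,$$
which in turn has the direct summand $(\Lambda/f\Lambda)^r$. All these decompositions are $K\lb t\rb$-linear, since $t$ acts on the second factor. We get $r\tau\leq ae\delta$, hence $\tau\leq e\delta(\h(f)+\varepsilon)$. Letting $\varepsilon$ tend to $0$ proves the first assertion.

Finally, suppose that $0\neq f\Lambda\subset t^c\Lambda$. Then the endomorphism $f$ of $\Lambda$ has a non-zero invariant factor, and this factor is divisible by $t^c$. Hence $c\leq\tau$. \qed

\section{Proof of Theorem \ref{main}}\label{proof_main}

We first prove i), writing $I$ instead of $N$. We may assume that $I$ is a proper ideal.

\medskip
(1) \emph{Reduction to an ideal generated by polynomials.} Let $g_1,\dots,g_l\in\k\lag x\rag$ generate $I$, and write $B=\k[x,u]/J$ as in the proof of Lemma \ref{AM}. Let $I'\subset\k[x,u]$ be the inverse image of $(g_1,\dots,g_l)B$. By that lemma, the inclusion of $\k\lb x\rb$ in $\k\lb x,u\rb$ induces an isomorphism of local rings
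$$\k\lb x\rb/I\simeq\k\lb x,u\rb/I'\k\lb x,u\rb.$$
The height of $f(x)$ does not increase when we regard it as a series in $(x,u)$. After renaming the variables we may thus assume that $I=I'\k\lb x\rb$ for an ideal $I'$ of $\k[x]$.

\medskip
(2) \emph{Reduction to a primary ideal.} Let $I'=\bigcap_iQ_i$ be a primary decomposition in $\k[x]$. By flatness, $I=\bigcap_iQ_i\k\lb x\rb$. If $f\notin I$, then $f\notin Q_i\k\lb x\rb$ for some $i$, and the order of $f$ modulo $I$ is at most its order modulo $Q_i\k\lb x\rb$. So we may assume that $I'=Q$ is primary and contained in $(x)$.

Set $S=\k[x]/Q$ and $d=\dim S$; then $M$ is the completion of $S$ at the origin. If $f\notin I$ and $\ord_M(f)>0$, then $\h(f)\geq1$ by Lemma \ref{basic} ii). Hence it suffices to bound $\ord_M(f)$ by an affine function of $\h(f)$. If $d=0$, then $M$ is Artinian and the order is bounded. From now on $d\geq1$.

\medskip
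(3) \emph{Restriction to a non-reduced curve.} By Noether normalization, $S$ is finite over a polynomial subring $\k[z]=\k[z_1,\dots,z_d]$. We may assume that the $z_j$ vanish at the origin. Every zero divisor of $S$ is nilpotent, so $S$ is a torsion-free $\k[z]$-module. Choose a $\k[z]$-linear injection $\iota:S\to\k[z]^e$, where $e$ is the rank of $S$.

Let $K=\k(\lambda_1,\dots,\lambda_d)$, where the $\lambda_j$ are indeterminates. The substitution $z_j\mapsto\lambda_jt$ defines injections $\k[z]\to K[t]$ and $\k\lb z\rb\to K\lb t\rb$. Let $W$ be the quotient of $S\otimes_{\k[z]}K[t]$ by its $K[t]$-torsion. It is a $K[t]$-algebra, free of rank $e$. In a fixed basis, multiplication by $x_1,\dots,x_n$ is given by commuting matrices $X_1,\dots,X_n$. Let $\delta$ bound the degrees of their entries. None of these data depends on $f$.

The natural ring homomorphism
$$\theta:S\otimes_{\k[z]}\k\lb z\rb\lgw W\otimes_{K[t]}K\lb t\rb$$
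is injective. Indeed, $\iota$ induces a map from the target to $K\lb t\rb^e$. Its composition with $\theta$ is
$$S\otimes_{\k[z]}\k\lb z\rb\lgw\k\lb z\rb^e\lgw K\lb t\rb^e,$$
where the first arrow is injective by flatness and the second one is injective as well.

The source of $\theta$ is the product of the completions of $S$ at the maximal ideals lying over $(z)$. It can thus be written $M\times S'$, with $(x)S'=S'$. Choose $\mu\geq1$ such that $(x)^\mu M\subset(z)M$. Through $\theta$, the two idempotents of $M\times S'$ split $W\otimes_{K[t]}K\lb t\rb$ as $\Lambda\times\Lambda'$, with $(x)^\mu\Lambda\subset t\Lambda$ and $(x)\Lambda'=\Lambda'$. This is the decomposition \eqref{dec}. So $\theta$ restricts to an injective ring homomorphism $M\to\Lambda$ that sends $(x)^\mu M$ into $t\Lambda$. By continuity, a series $f\in\k\lb x\rb$ acts on $\Lambda$ as multiplication by the image of its class in $M$.

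Now let $f\in\k\lag x\rag\setminus I$ and set $c=\lfloor\ord_M(f)/\mu\rfloor$. Then $0\neq f\Lambda\subset t^c\Lambda$. Theorem \ref{liouville} and Lemma \ref{basic} i) give $c\leq e\delta\h(f)$, and therefore
$$\ord_M(f)<\mu\,(e\,\delta\,\h(f)+1).$$
This proves i).

\medskip
(4) \emph{Modules.} We use Nagata's idealization, as in \cite[Section 5]{Ro}. Let $y=(y_1,\dots,y_s)$ and
\begin{equation}\label{IN}
I_N:=(y)^2+(\,y\cdot g\ :\ g\in N\,)\subset\k\lb x,y\rb.
\end{equation}
As a $\k\lb x\rb$-module, the ring $R_N:=\k\lb x,y\rb/I_N$ is $\k\lb x\rb\oplus M$, and the class of $y\cdot f$ corresponds to the class of $f$ in $M$. For $c\geq1$, the $c$-th power of its maximal ideal is $(x)^c\oplus(x)^{c-1}M$. Hence $f\notin N$ if and only if $y\cdot f\notin I_N$, and in that case
\begin{equation}\label{shift}
\ord_{R_N}(y\cdot f)=\ord_M(f)+1.
\end{equation}
If $N$ is algebraic, so is $I_N$. Part i) applied to $I_N$ then gives $\ord_M(f)\leq C\,\h^*(f)$. The second inequality in \eqref{module} is Lemma \ref{joint}. \qed

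\begin{ex}\label{factor}
The estimate \eqref{ideal} fails if $\h(f)$ is replaced by the least degree of a non-zero polynomial multiple of $f$. Let $I=(x_2^2,x_3^2)\subset\k\lb x_1,x_2,x_3\rb$ and $D\geq2$. Let $\varphi\in x_1\k\lb x_1\rb$ be the solution of $\varphi-\varphi^D=x_1^D$, and set
$$f=(x_2-\varphi x_3)(x_2+x_1^Dx_3).$$
Then $f\equiv-\varphi^Dx_2x_3$ modulo $I$, so $f$ has order $D^2+2$ modulo $I$. However, $f$ divides the polynomial $(x_2x_3^{D-1}-x_2^D-x_1^Dx_3^D)(x_2+x_1^Dx_3)$, whose degree is $3D+1$.
\end{ex}

\section{Proof of Theorem \ref{main2}}\label{proof_main2}

We have $N^{\sat}=N:(x)^c$ for large $c$. Since $\k\lag x\rag\to\k\lb x\rb$ is flat, $N^{\sat}$ is algebraic.

\medskip
i) The ideals $I_j$ are the projections of $N^{\sat}$, so they are algebraic. Let $f\in\k\lag x\rag^s\setminus N$. If $f\notin N^{\sat}$, then $f_j\notin I_j$ for some $j$, and Theorem \ref{main} i) gives
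$$\ord_M(f)\leq\ord_{\k\lb x\rb/I_j}(f_j)\leq C\,\h(f).$$
If $f\in N^{\sat}$, then $\ord_M(f)$ is bounded independently of $f$. Indeed, $N^{\sat}/N$ has finite length, so it meets $(x)^cM$ trivially for large $c$ by Krull's Intersection Theorem.

\medskip
ii) The upper bound is Theorem \ref{main} ii). For the lower bound, we claim that there are $g\in N\cap\k\lag x\rag^s$ and an index $j$ such that $g_j\mathbf e_j\notin N^{\sat}$. Otherwise each coordinate projection would send $N$, hence also $N^{\sat}$, into $N^{\sat}$. Then $N^{\sat}$ would be a product of ideals.

The maximal ideal is not associated to $\k\lb x\rb^s/N^{\sat}$. By prime avoidance in $\k[x]$, there is a polynomial $w$ with $w(0)=0$ that is not a zero divisor on this module. For integers $h\geq D\geq2$, let $\varphi\in(x)$ be the solution of
$$\varphi-\varphi^D=w^h.$$
Then $\Deg(\varphi)\leq D$ and $\h(\varphi)\leq h\deg(w)$, and $\varphi$ is the product of $w^h$ by a unit. Set
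$$f:=w^hg+\varphi^Dg_j\mathbf e_j.$$
Modulo $N$, the vector $f$ is a unit times $w^{hD}g_j\mathbf e_j$. Hence $f\notin N$ and $\ord_M(f)\geq hD$.

The components of $f$ are $f_j=\varphi g_j$ and $f_i=w^hg_i$ for $i\neq j$. So $\Deg(f)\leq D\Deg(g)$, and by Lemma \ref{basic} iv)
$$\h(f)\leq D\,\h(g)+h\deg(w)\Deg(g)\leq c_1h,$$
where $c_1=\h(g)+\deg(w)\Deg(g)$. Consequently
$$C_M(D\Deg(g))\geq\frac{hD}{c_1h+1}\geq\frac{D}{c_1+1}\qquad\forall D\geq2.$$
Since $C_M$ is non-decreasing, the theorem follows. \qed

\begin{rmk}
In this proof $h$ may be arbitrarily large. So the factor $\Deg(f)$ cannot be traded for an additive constant depending on $\Deg(f)$. The simplest instance is $N=\k\lb x\rb\cdot(1,1)$ and $f=(x_1^h,\varphi)$ with $\varphi-\varphi^D=x_1^h$. Here $\h(f)=h$, $\Deg(f)\leq D$ and $\ord_M(f)=Dh$. Likewise, the powers of $w$ show that \eqref{ideal} is optimal up to the constant whenever $\dim M>0$.
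\end{rmk}

\section{An example}\label{contex}

It is shown in \cite[Section 9]{Ro} that the zero estimate for polynomials does not imply algebraicity. We show that the stronger estimates of Theorem \ref{main} do not imply it either. Let $\k=\C$, $x=(x_1,x_2)$, $y=(y_0,y_1,y_2)$ and
$$E=(1,\exp x_1,\exp x_2),\qquad N=\C\lb x\rb\cdot E,\qquad M=\C\lb x\rb^3/N.$$
Since $\exp x_1$ is transcendental, $N$ contains no non-zero algebraic vector.

\begin{prop}
For every non-zero $f\in\C\lag x\rag^3$ we have $\ord_M(f)\leq61\,\h^*(f)$. The ideal $I_N=(y)^2+(y\cdot E)$ of $\C\lb x,y\rb$ is not algebraic, but it satisfies \eqref{ideal} with $C=62$.
\end{prop}

\begin{proof}
Let $f=(f_0,f_1,f_2)\neq0$, $h=\h^*(f)$ and $D=\Deg(f)$. With the notations of Lemma \ref{joint}, the $D$ conjugates $y\cdot\iota_i(f)$ are distinct. So the minimal polynomial of $y\cdot f$ is
$$\Pi=\Pi_0\prod_{i=1}^D(T-y\cdot\iota_i(f))$$
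for some $\Pi_0\in\C[x]$. Its degree in $y$ is $D$, hence $D\leq h$.

\medskip
(1) \emph{An auxiliary polynomial.} Set $a=\lceil\sqrt{8D}\,\rceil$ and $b=\lceil ah/D\rceil$. Consider the polynomials $Q(x,Y_0,Y_1,Y_2)$ that are homogeneous of degree $a$ in $Y$ and of degree $\leq b$ in $x$. For such a $Q$, the rational function
$$R:=\Pi_0^a\prod_{i=1}^DQ(x,\iota_i(f))\in\C(x)$$
satisfies $|R|\leq|Q|^D|\Pi|^a$ for every absolute value of Section \ref{Not}. Thus $R$ is a polynomial of degree at most $Db+ah\leq2Db$.

Choose $\xi\in\C^2$ outside the zero sets of the leading coefficients and discriminants of the minimal polynomials of the $f_j$. We may then regard all the $\iota_i(f_j)$ as holomorphic germs at $\xi$. Requiring the $D$ germs $Q(x,\iota_i(f))$ to vanish to order $2b+1$ at $\xi$ imposes
$$D\binom{2b+2}{2}\leq4D\binom{b+2}{2}<\binom{a+2}{2}\binom{b+2}{2}$$
linear conditions on $Q$. The right-hand side is the number of coefficients of $Q$, so there is a non-zero solution. For this solution $R$ vanishes to order $>2Db$ at $\xi$. Hence $R=0$, and $Q(x,f)=0$.

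\medskip
(2) \emph{The order of $Q(x,E)$.} Let $V\subset\C\lb t\rb$ be spanned by the $t^i\exp(jt)$ with $0\leq i\leq b$ and $0\leq j\leq a$. It is the solution space of a linear differential equation with constant coefficients of order $\nu=(a+1)(b+1)$. So $V$ injects into $\C\lb t\rb/(t^\nu)$, and $V\otimes V$ injects into $\C\lb x\rb/(x_1^\nu,x_2^\nu)$. Since $Q(x,E)$ is a non-zero element of $V\otimes V$, its order is less than $2\nu$. We have $a\leq4\sqrt D$, so $a+1\leq5\sqrt D$ and $b+1\leq6h/\sqrt D$. Therefore
$$\ord Q(x,E)\leq60h.$$

\medskip
(3) \emph{The estimate for $M$.} Set $c=\ord_M(f)$, so that $f\equiv f_0E$ modulo $(x)^c$. We may assume that $c>h$. Lemma \ref{basic} ii), applied to $y\cdot f$, gives $\min_j\ord(f_j)<h$. By the congruence this minimum equals $\ord(f_0)$. Since $Q$ is homogeneous,
$$0=Q(x,f)\equiv f_0^a\,Q(x,E)\quad\text{modulo }(x)^{c+(a-1)\ord(f_0)}.$$
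Hence $c\leq\ord(f_0)+\ord Q(x,E)\leq61h$.

\medskip
(4) \emph{The ideal $I_N$.} Let $\Phi\in\C\lag x,y\rag$ have minimal polynomial $P(x,y,T)$. Write $\Phi\equiv\Phi_0(x)+y\cdot f(x)$ modulo $(y)^2$. The series $\Phi_0$ and $f_j$ are algebraic.

Suppose that $\Phi_0\neq0$. The lowest homogeneous part of $P$ with respect to $y$ vanishes at $T=\Phi_0$. Since $I_N\subset(y)$, we get $\ord_{R_N}(\Phi)\leq\ord(\Phi_0)\leq\h(\Phi)$.

Suppose that $\Phi_0=0$ and $f\neq0$. The lowest homogeneous part of $P$ with respect to $(y,T)$ vanishes at $T=y\cdot f$, so $\h^*(f)\leq\h(\Phi)$. By \eqref{shift} and (3) we get $\ord_{R_N}(\Phi)\leq62\,\h(\Phi)$.

In the remaining case $\Phi\in(y)^2\subset I_N$. This proves \eqref{ideal}. It also shows that every algebraic element of $I_N$ lies in $(y)^2$, so $I_N$ is not algebraic.
\end{proof}

\section{Gaps in remainders of division}\label{gaps}

Let $I$ be an algebraic ideal of $\k\lb x\rb$, and fix a monomial order induced by a linear form with positive coefficients. Let $\Delta_0\subset\N^n$ be the complement of the set of initial exponents of non-zero elements of $I$. By the Grauert--Hironaka--Galligo Division Theorem (see \cite[Section 10]{Ro}), every series $f$ is congruent modulo $I$ to a unique series $r$ with support in $\Delta_0$. This is the remainder of the division of $f$ by a standard basis of $I$.

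For algebraic $f$, the gaps of $r$ are bounded in \cite[Section 12]{Ro} in terms of the function $C$ of \eqref{rond}. We obtain a bound that is linear in the degree and valid from the first term on.

\begin{theorem}
There is a constant $C$, depending only on $I$, with the following property. Let $f\in\k\lag x\rag$, and let $n_1<n_2<\cdots$ be the degrees of the non-zero homogeneous components of its remainder $r$. Then, whenever $n_{k+1}$ is defined,
$$n_{k+1}\leq C\,\big(\h(f)+\Deg(f)\,n_k\big).$$
In particular, if $r$ is not a polynomial, then $\limsup_kn_{k+1}/n_k\leq C\Deg(f)$.
\end{theorem}

\begin{proof}
Let $w$ be the truncation of $r$ in degrees $\leq n_k$. The series $r-w$ is non-zero and has support in $\Delta_0$, so it does not belong to $I$. Thus $f-w\notin I$, and its order modulo $I$ is at least $n_{k+1}$. We conclude by Theorem \ref{main} i) and Lemma \ref{basic} iii).
\end{proof}

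\begin{rmk}
In characteristic $p>0$ the linear dependence on $\Deg(f)$ is optimal. For $I=(0)$ and a power $q>1$ of $p$, the series $f=\sum_{i\geq0}x_1^{q^i}$ satisfies $f-f^q=x_1$. It has degree at most $q$, and $n_{k+1}=q\,n_k$.
\end{rmk}

\end{document}
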